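\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bS}{\mathbb{S}}
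\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\Hamp}{\mathbb{H}^{\perp}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\Good}{\cW\text{-}\mathsf{good}}
\newcommand{\Omod}{\Omega\text{-}\mathsf{mod}}
\newcommand{\iso}{\xrightarrow{\ \sim\ }}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}

\title[Holonomic Generators and Koszul Duality]{Holonomic Generators and Koszul Duality on Elliptic Symplectic Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cW$ be an equivariant deformation quantization of a symplectic variety with an elliptic $\Gm$-action. We prove that the derived category of good $\cW$-modules has a holonomic local generator, and is Koszul dual to dg modules living on a Lagrangian, if and only if the period of $\cW$ is a linear combination of divisor classes. No Hamiltonian action, finiteness of the fixed locus, or global locally free resolution is assumed. The condition holds for all quantizations of bionic varieties and of conical symplectic resolutions. We also show that the generator previously proposed in the bionic case fails on the symplectic plane. The main new ingredient is a theorem on formal de Rham acyclicity in families of coherent $\D$-modules.
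\end{abstract}

\maketitle

\section{Introduction}

A coherent $\D$-module on a smooth variety $X$ can be recovered from its de Rham complex, provided that one remembers the action of the dg algebra of differential forms. This is Kapranov's $\D$-$\Omega$ duality \cite{Kap,BD}. In microlocal terms, it rests on the fact that one holonomic module, supported on the zero section of $T^*X$, detects every coherent complex. Bellamy, Dodd, McGerty and Nevins \cite{Bionic} proposed an extension of this duality to a class of quantized symplectic varieties. Here we determine exactly which quantized elliptic symplectic varieties admit such a duality.

Let $(\X,\omega)$ be a smooth connected complex symplectic variety with an \emph{elliptic} $\Gm$-action: $\omega$ has weight $\ell>0$, and $\lim_{t\to\infty}t\cdot x$ exists for every $x$. Let $\cW$ be a $\Gm$-equivariant deformation quantization with $\hbar$ inverted, and $\Good$ its category of equivariant good modules. The quantization has a \emph{period} $c(\cW)\in H^2(\X,\C)$, recalled in Section~\ref{sec:period}.

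An object $\cL\in D^b(\Good)$ is a \emph{local generator} if $\R\sHom_{\cW}(\cL,\M)=0$ forces $\M=0$ for $\M\in D^b(\Good)$. If $\cL$ has a finite locally free resolution $\cE$, then, following \cite{Bionic}, one forms the sheaf of dg algebras $\Omega=\underline{\sHom}_{\cW}(\cE,\cE)^{\Gm}$ and the functor
\[
G=\underline{\sHom}_{\cW}(\cE,-)^{\Gm}\colon D^b(\Good)\longrightarrow D(\Omod)
\]
to the derived category of coherent dg $\Omega$-modules. In general we use all local resolutions of $\cL$ at once. This makes $\Omega$ a dg algebroid, and gives the same category and functor whenever a global resolution exists (Section~\ref{sec:omega}). The cohomology of $\Omega$ is supported on the support of $\cL$, which is Lagrangian if $\cL$ is holonomic.

\begin{thm}\label{thm:main}
For any elliptic symplectic variety $\X$ and any equivariant quantization $\cW$, the following are equivalent.
\begin{enumerate}
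\item The period $c(\cW)$ is a $\C$-linear combination of classes of divisors.
\item There is a holonomic $\cW$-module $\cL$ for which $G$ is an equivalence
\[
D^b(\Good)\iso D(\Omod).
\]
\item Some bounded complex with holonomic cohomology is a local generator.
\end{enumerate}
\end{thm}

\begin{corollary}\label{cor:main}
The duality of Theorem~\ref{thm:main}(2) holds for every equivariant quantization of $\X$ if $\X^{\Gm}$ is finite, or if $\X$ is a conical symplectic resolution.
\end{corollary}

Condition (1) can fail. It does so for differential operators on $\Gm^2$ twisted by $d\log y_1\wedge d\log y_2$, and for differential operators on an abelian surface twisted by a nonzero holomorphic $2$-form.

\subsection{Bionic varieties}

The closest earlier statement is \cite[Theorem~1.1]{Bionic}. It asserts that $G$ is an equivalence, for a specific $\cL$, under two hypotheses. First, $\X$ is \emph{bionic}: there is a commuting Hamiltonian $\Gm$-action, and the two actions have the same finite fixed locus. Second, good $\cW$-modules have locally free resolutions. Theorem~\ref{thm:main} replaces these hypotheses by a necessary and sufficient condition.

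A new generator is needed even in the bionic case. The one in \cite{Bionic} is built from simple modules that are equivariant for both actions and supported on the attracting set $\Lambda^c$ of the Hamiltonian action.

\begin{prop}\label{prop:plane}
Let $\X=\C^2$, with elliptic weights $(1,1)$ and Hamiltonian weights $(1,-1)$. The object $\cL$ of \cite[Theorem~4.12]{Bionic} is not a local generator, and the associated functor $G$ kills a nonzero holonomic module.
\end{prop}

The difficulty lies in the base case \cite[Proposition~4.14]{Bionic}. It treats $T^*V$ with the fibre-scaling action, whose fixed locus is $V$, whereas a cell of a bionic variety has only one fixed point. Our generator is not equivariant for a Hamiltonian action. When $\X$ is a vector space it can still be chosen with support $\Lambda^c$ (Remark~\ref{rem:airy}). We do not know whether this is possible for every bionic symplectic resolution, so we do not recover \cite[Theorem~1.4]{Bionic}.

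\subsection{Acyclicity in families}

The heart of the problem is the Weyl algebra $\D_m$ with all generators of positive weight. Our generator there is the $m$th external power of the sum of the four $\D_1$-modules defined by
\[
x,\qquad x-1,\qquad \partial,\qquad \partial-1 .
\]
For every integer $a$, the module defined by $x\partial-a$ is an extension of two of these, and likewise for $(x-1)\partial-a$ and $x(\partial-1)-a$. A complex orthogonal to the generator is therefore orthogonal to a Zariski dense set of members of certain algebraic families. Theorem~\ref{thm:family} lets us pass to the generic member, although the complex need not be holonomic. The generic members compute Mellin transforms, which are exact and jointly detect all modules.

The functor $G$, and the plan of building a generator cell by cell, come from \cite{Bionic}. The reduction to cells rests on \cite{Cell}. Testing a de Rham complex by local cohomology at points is the method behind \cite[Lemma~2.1.6]{BD}. Truncating a direct image by means of a $V$-filtration and a $b$-function is classical (see \cite{OT}), as is the algebraic Mellin transform \cite{LS}. What is new is that the $b$-function is deduced from acyclicity (Lemma~\ref{lem:b}). The obstruction in Section~\ref{sec:support} is a generic-point form, for arbitrary holonomic modules, of one found for bundles on smooth Lagrangians in \cite{BGKP,BC}. Its proof is a trace argument in the spirit of \cite{Ga}.

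\subsection{Conventions}

Modules are right modules unless stated otherwise, and all $\cW$-modules are $\Gm$-equivariant. We use the standard theory of DQ-modules \cite{KS}, \cite[Section~3]{Cell}. For a smooth affine variety $P$, we write $\D(P)$ for its ring of differential operators and $P_g$ for the open set $g\neq0$. We put $\D_m=\D(\mathbb{A}^m)$.

\section{Elliptic Symplectic Varieties}

\subsection{Coisotropic Cells}

Let $Y_0,\dots,Y_r$ be the components of $\X^{\Gm}$, and let $p_i\colon C_i\to Y_i$ be their attracting sets. Each $C_i$ is smooth and coisotropic, and $p_i$ is an affine bundle \cite[Theorem~1.2]{Cell}. As in \cite[Lemma~2.4]{Cell} and \cite{Bionic}, the cells are numbered so that each $\X_i=C_0\cup\dots\cup C_i$ is open. We regard such a numbering as part of the elliptic setting; its existence is classical when $\X$ is quasi-projective. Functions are graded so that, near $Y_i$, the cell $C_i$ is cut out by the functions of negative weight.

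\subsection{Divisorial Classes}

Let $c$ be a class in the second complex cohomology of a variety. A subvariety $Z$ is \emph{$c$-null} if $c$ vanishes on a dense Zariski open subset of $Z$. On a smooth variety, $c$ is \emph{divisorial} if it is a $\C$-linear combination of divisor classes.

\begin{lem}\label{lem:null}
Let $f\colon Z'\to Z$ be a morphism of irreducible varieties, and let $c\in H^2(Z,\C)$.
\begin{enumerate}
\item If $Z$ is smooth, then $Z$ is $c$-null if and only if $c$ is divisorial, if and only if $c$ vanishes Zariski locally.
\item If $f$ is dominant and $Z'$ is $f^*c$-null, then $Z$ is $c$-null.
\item If $Z$ is $c$-null, then $Z'$ is $f^*c$-null.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from the Gysin sequence and the local triviality of line bundles. For (2), a dense open set on which $f^*c$ vanishes contains a subvariety that is finite \'etale over a dense open subset of $Z$, and pullback along a finite covering is injective. For (3), take a resolution $\widetilde Z\to Z$. By (1), the pullback of $c$ vanishes locally on $\widetilde Z$, hence locally on $Z'\times_Z\widetilde Z$. Apply (2) to a component dominating $Z'$.
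\end{proof}

\begin{prop}\label{prop:closedfibres}
Let $c\in H^2(\X,\C)$ and let $Z\subset\X$ be closed and $c$-null. Suppose that, for all $i$, the set $Z$ contains every $y\in Y_i$ such that $p_i^{-1}(y)$ is closed in $\X$. Then $c$ is divisorial.
\end{prop}

\begin{proof}
We have $c|_{C_i}=p_i^*(c|_{Y_i})$. We prove by descending induction that $Y_i$, and hence $C_i$, is $c$-null. The case $i=0$ gives the result.

If $Y_i\subset Z$, use Lemma~\ref{lem:null}(3). Otherwise let $\Gamma\subset Y_i\times\X$ be the closure of the graph of $p_i$. For $y\in Y_i\smallsetminus Z$, the closure of $p_i^{-1}(y)$ meets some $C_j$ with $j>i$. Hence, for some $j>i$, a component $\Gamma'$ of $\Gamma\cap(Y_i\times C_j)$ dominates $Y_i$. The class $\mathrm{pr}_1^*c-\mathrm{pr}_2^*c$ vanishes on the graph, so $\Gamma'$ is null for it by Lemma~\ref{lem:null}(3). By induction, $\Gamma'$ is also null for $\mathrm{pr}_2^*c$. It is therefore null for $\mathrm{pr}_1^*c$, and Lemma~\ref{lem:null}(2) applies.
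\end{proof}

\subsection{The Period}\label{sec:period}

As in \cite[Section~3.1]{Bionic}, we adjoin an $\ell$th root of the deformation parameter and call it $\hbar$. Thus $\cW=\cA[\hbar^{-1}]$, where $\cA/\hbar\cA=\cO_{\X}$, the element $\hbar$ has weight one, and $[\cA,\cA]\subset\hbar^{\ell}\cA$.

Put $\bk=\C[\hbar]/(\hbar^{\ell+1})$. The symmetrized product $(ab+ba)/2$ is associative on $\cA/\hbar^{\ell+1}\cA$, because its associator is a multiple of a double commutator. With the bracket $\hbar^{-\ell}[a,b]$, it defines a smooth symplectic $\bk$-scheme $(\X_{\bk},\omega_{\bk})$. This is the base change of a first-order deformation of $(\X,\omega)$ with parameter $\hbar^\ell$. Under the canonical, functorial isomorphism $H^2_{\mathrm{DR}}(\X_{\bk}/\bk)\cong H^2(\X,\C)\otimes\bk$, we define the period by
\[
[\omega_{\bk}]=[\omega]+\hbar^{\ell}c(\cW).
\]
Up to normalization this is the linear term of the noncommutative period of \cite{BK}, but we use only the definition just given.

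\section{$\cW$-Modules and Their Supports}

\subsection{Background on Microlocalization}\label{sec:micro}

Let $\X_{\Eq}$ denote $\X$ with the topology of $\Gm$-stable open sets, and put $\bW=\cW^{\Gm}$, a sheaf on $\X_{\Eq}$. For $U$ stable and affine, $\bW(U)$ is a complete filtered ring with associated graded $\cO(U)$. It is Noetherian of finite global dimension, and it is simple since $\cO(U)$ has no nontrivial Poisson ideals. The functor $\M\mapsto M=\Gamma(U,\M)^{\Gm}$ identifies good modules on $U$ with finitely generated $\bW(U)$-modules. Neither $\M$ nor $\M^{\Gm}$ has higher cohomology on $U$.

Globally, $\Good$ is identified with the category of coherent $\bW$-modules, because local lattices can be glued. Indeed, given lattices $\M_1,\M_2$ on $U_1,U_2$ and $k\gg0$, the sections of $\hbar^{-k}\M_2$ that lie in $\M_1$ over $U_1\cap U_2$ form a lattice on $U_2$ agreeing with $\M_1$.

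For homogeneous $h\in\cO(U)$, write $M_h=\Gamma(U_h,\M)^{\Gm}$. The functor $M\mapsto M_h=M\otimes_{\bW(U)}\bW(U_h)$ is exact, and $M_h$ can be recognized as follows.
\begin{itemize}
\item[(M)] Give $M$ a good filtration. If $N$ is a complete filtered $\bW(U)$-module and $M\to N$ is a filtered map inducing $(\operatorname{gr}M)[h^{-1}]\cong\operatorname{gr}N$, then it extends uniquely to a filtered isomorphism $M_h\cong N$.
\end{itemize}
This holds because, modulo each power of $\hbar$, the Rees modules of both $M_h$ and $N$ are the Ore localization of the Rees module of $M$ at a lift of $h$. The same applies to left modules.

\subsection{Hamiltonian Reduction}

We recall the results that we need from \cite[Theorems~1.7 and 1.9, Section~4]{Cell}, applied to $\cW^{\mathrm{opp}}$; see also \cite[Proposition~3.6]{Bionic}.

\begin{thm}[\cite{Cell}]\label{thm:cell}
Each $y\in Y_i$ has arbitrarily small stable affine neighbourhoods $U\subset\X_i$, with fixed locus $Y=U\cap Y_i$ and $U\cap C_i=p_i^{-1}(Y)$, for which the following hold. Put $A=\cA(U)$, let $J$ be the right ideal generated by the homogeneous elements of negative weight, and put $B=\End_A(A/J)$.
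\begin{enumerate}
\item $B$ quantizes the coisotropic reduction $S$ of $U\cap C_i$, and $\cO(S)$ is a polynomial ring over $\cO(Y)$ on generators with weights in $[1,\ell]$.
\item The completion $\widehat A$ along $C_i$ is flat over $A$, and is equivariantly isomorphic to $B\widehat\otimes\widehat\D$. Here $\widehat\D$ is the $\hbar$-Weyl algebra on generators $z_j$ of weight $>\ell$ and conjugate generators $\zeta_j$ of negative weight, completed along $(\zeta,\hbar)$. Moreover $J\widehat A=\sum_j\zeta_j\widehat A$ and $A/J=\widehat A/J\widehat A$.
\item $\Hamp=-\otimes_BA/J$ is an exact equivalence from good modules on $S$ to good modules on $U$ supported on $C_i$. It preserves holonomicity.
\end{enumerate}
Furthermore, if the attracting set of a smooth connected closed subvariety of $\X^{\Gm}$ is closed in $\X$, then every good module on its complement extends to a good module on $\X$.
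\end{thm}

We call such a $U$ a \emph{chart} at $y$. Write $\bA,\widehat{\bA},\bB$ for the filtered rings obtained from $A,\widehat A,B$ by inverting $\hbar$ and taking invariants. We keep the names $z_j,\zeta_j$ for the corresponding invariant elements. Then $\Hamp=-\otimes_{\bB}T$, where $T=\bB[z]$ and $\zeta_j$ acts on $T$ by $-\partial/\partial z_j$.

\begin{lem}\label{lem:reduce}
Let $h\in\cO(S)$ be homogeneous, and let $\tilde h\in\cO(U)$ be a homogeneous function agreeing with $h$ on $U\cap C_i$. For bounded complexes $L,M$ of finitely generated $\bB$-modules,
\[
\R\Hom_{\bA}\big(\Hamp L,(\Hamp M)_{\tilde h}\big)\cong\R\Hom_{\bB}(L,M_h).
\]
Every bounded complex of good modules on $U$ with cohomology supported on $C_i$ is quasi-isomorphic to some $\Hamp M$.
\end{lem}

\begin{proof}
Let $T'$ be the completion of $\bB_h[z]$ for the tensor product filtration. Elements of $\widehat{\bA}$ are series $\sum_\alpha\zeta^\alpha b_\alpha$, with $b_\alpha\in\bB[z]$, whose terms have degree bounded above. The operator $\partial/\partial z_j$ has degree $\deg\zeta_j-\ell$, so these series act on $T'$. By (M), $T'=T_{\tilde h}$.

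By flatness of $\widehat{\bA}$, the complex $\R\Hom_{\bA}(T,T')$ is the Koszul complex of the $\zeta_j$ on $T'$. By the Poincar\'e lemma it is the $\bB$-bimodule $\bB_h$ in degree zero; the usual homotopy has bounded degree, so it extends to the completion. Resolving $M$ by projectives gives $\R\Hom_{\bA}(T,(\Hamp M)_{\tilde h})\cong M_h$, and the formula follows by adjunction.

For $h=1$, the formula says that $\Hamp$ is fully faithful on bounded derived categories. The last claim then follows from Theorem~\ref{thm:cell}(3) by induction on the number of nonzero cohomology modules.
\end{proof}

Given \'etale coordinates $y_j$ and a closed $2$-form $\beta$ on $Y$, let $\D^\beta(Y)$ be the ring of twisted differential operators generated by $\cO(Y)$ and elements $\nabla_j$ with $[\nabla_j,f]=\partial f/\partial y_j$ and $[\nabla_j,\nabla_k]=\beta_{jk}$.

\begin{lem}\label{lem:split}
After shrinking the chart, there is a filtered isomorphism $\bB\cong\D^\beta(Y)\otimes\D_m$. Here $\cO(Y)$ has degree $0$, the $\nabla_j$ have degree $\ell$, and the generators $x_j,\partial_j$ of $\D_m$ have positive degrees with sum $\ell$. Moreover $[\beta]=\pm c(\cW)|_Y$. In particular, if $c(\cW)$ is divisorial, we may take $\beta=0$.
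\end{lem}

\begin{proof}
The filtration of $\bB$ satisfies $F_{-1}=0$, $F_0=\cO(Y)$ and $[F_j,F_k]\subset F_{j+k-\ell}$. Suppose $\cO(S)$ has a generator of weight $w<\ell$. By nondegeneracy at $y$, there are lifts of generators $x\in F_w$ and $\partial\in F_{\ell-w}$ such that $[\partial,x]\in\cO(Y)$ is nonzero at $y$. Both commute with $\cO(Y)$, so after shrinking and rescaling we have $[\partial,x]=1$.

The commuting derivations $\operatorname{ad}x$ and $\operatorname{ad}\partial$ lower the filtration, hence are locally nilpotent. Taylor expansion with respect to them gives a filtered isomorphism $\bB\cong\bB'\otimes\D_1$, where $\bB'$ is the centralizer of $x$ and $\partial$. The Poisson algebra $\operatorname{gr}\bB'$ is of the same kind as $\cO(S)$, with two generators fewer. Repeat until only generators of weight $\ell$ remain. Nondegeneracy then identifies $F_\ell/F_0$ with the vector fields on $Y$, so the remaining factor is some $\D^\beta(Y)$.

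Combine this with Theorem~\ref{thm:cell}(2), and set the homogenizations of all the $\nabla_j,x_j,\partial_j,z_j,\zeta_j$ equal to zero. We obtain a morphism $Y\times\Spec\bk\to\X_{\bk}$ extending the inclusion of $Y$. For $\eta_j=\hbar^\ell\nabla_j$, the brackets are
\begin{equation}\label{eq:brackets}
\{y_j,y_k\}=0,\qquad\{\eta_j,y_k\}=\delta_{jk},\qquad\{\eta_j,\eta_k\}=\hbar^\ell\beta_{jk},
\end{equation}
and the other coordinates commute with these. Inverting the Poisson matrix shows that $\omega_{\bk}$ pulls back to $\pm\hbar^\ell\beta$. Thus $[\beta]=\pm c(\cW)|_Y$. If $c(\cW)$ is divisorial, then $\beta$ is exact near $y$ by Lemma~\ref{lem:null}(1), and it is removed by adding functions to the $\nabla_j$.
\end{proof}

\subsection{Extensions of Modules}

\begin{lem}\label{lem:extend}
A holonomic module on a chart $U$ that is supported on $C_i$ extends to a holonomic module on $\X$.
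\end{lem}

\begin{proof}
First extend by zero to $\X_i\smallsetminus p_i^{-1}(Y_i\smallsetminus Y)$, in which $p_i^{-1}(Y)$ is closed. Stratify $Y_i\smallsetminus Y$ by smooth connected subvarieties. Add their attracting sets one at a time, in order of decreasing dimension, and then add $C_{i+1},\dots,C_r$. At each step we have an elliptic open subvariety of $\X$ in which the added set is closed. So Theorem~\ref{thm:cell} gives a good extension $\N$ to $\X$.

Let $2n=\dim\X$. The module $\sExt^n(\sExt^n(\N,\cW),\cW)$ is supported in codimension at least $n$, so it is holonomic. It agrees with $\N$ wherever $\N$ is holonomic.
\end{proof}

\subsection{Supports of Holonomic Modules}\label{sec:support}

\begin{prop}\label{prop:support}
The support of a holonomic $\cW$-module is $c(\cW)$-null.
\end{prop}

\begin{proof}
Let $Z$ be a component of the support, so that $Z$ is Lagrangian. Let $K=\C(Z)$, with transcendence basis $y_1,\dots,y_n$ and derivations $\partial_j=\partial/\partial y_j$. By the formal Darboux--Weinstein theorem, the completed local ring of $\X$ at the generic point of $Z$ is $K[\![\eta_1,\dots,\eta_n]\!]$ with the standard symplectic form.

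Trivialize $\X_{\bk}$ on an affine neighbourhood, so that $\omega_{\bk}=\omega+\hbar^\ell\rho$ with $\rho$ representing $c(\cW)$. On the completion, $\rho=\rho|_Z+d\alpha$ by the Poincar\'e lemma. An automorphism $1+\hbar^\ell v$ with $\iota_v\omega=-\alpha$ removes $d\alpha$. Hence the completed local ring of $\X_{\bk}$ is $K[\![\eta]\!]\otimes\bk$ with the brackets \eqref{eq:brackets}, where now $\beta=\pm\rho|_Z$.

Let $A'$ be the completed stalk of $\cA/\hbar^{2\ell+1}\cA$ at the generic point of $Z$. Commutators in $A'$ are determined by Poisson brackets modulo $\hbar^{\ell+1}$. So the preimage of $K\otimes\bk$ in $A'$ is a commutative subring, and $K$ lifts to it by formal smoothness. For any lifts of the $\eta_j$, we have
\[
[\eta_j,f]=\hbar^\ell\partial_jf\quad(f\in K),\qquad[\eta_j,\eta_k]=\hbar^{2\ell}\beta_{jk}.
\]

The stalk of a lattice, reduced modulo $\hbar^{2\ell+1}$, is a nonzero $A'$-module of finite length that is flat over $\C[\hbar]/(\hbar^{2\ell+1})$. It is therefore free over $K[\hbar]/(\hbar^{2\ell+1})$, of finite rank $e>0$. In a basis, $\eta_j$ acts as $-(\hbar^\ell\partial_j+\Gamma_j)$ for some matrix $\Gamma_j$. Hence
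\[
\hbar^\ell(\partial_j\Gamma_k-\partial_k\Gamma_j)+[\Gamma_j,\Gamma_k]=-\hbar^{2\ell}\beta_{jk}\cdot\mathrm{Id}.
\]
Taking traces and the coefficient of $\hbar^{2\ell}$ shows that $e\beta$ is exact over $K$. So $c(\cW)$ vanishes on a dense open subset of $Z$.
\end{proof}

\section{Acyclicity in Families}\label{sec:family}

This section concerns only $\D$-modules. Let $Y$ be smooth and affine, and let $E=Y\times\mathbb{A}^N$. Grade $\cO(E)=\cO(Y)[u_1,\dots,u_N]$ by giving the $u_i$ positive weights. For homogeneous $h\neq0$, let $\widehat\cO_h$ be the left $\D(E)$-module of formal sums $\sum_{k\le k_0}f_k$, with $f_k\in\cO(E)[h^{-1}]$ of weight $k$.

A complex $F$ of free $\D(E)$-modules is \emph{formally acyclic} if $F\otimes_{\D(E)}\widehat\cO_h$ is acyclic for all such $h$, including those of weight zero. Its direct image to $Y$ is
\[
{\textstyle\int}F=F\otimes_{\D(E)}\D(Y)[u].
\]

\begin{thm}\label{thm:family}
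Let $F$ be a bounded complex of finitely generated free modules over $\D(E)[\lambda_1,\dots,\lambda_m]$. Suppose that its specialization $F_a$ is formally acyclic for all $a$ in a Zariski dense subset of $\C^m$. Then $(\int F)\otimes_{\C[\lambda]}\C(\lambda)$ is acyclic.
\end{thm}

\subsection{Fibres}\label{sec:fibres}

We use generic freeness in the following form. Consider a nonnegatively filtered ring whose associated graded is a finitely generated commutative $\C$-algebra, and a finitely generated domain $D$ in its degree zero part. Then any finitely generated module becomes free over $D[b^{-1}]$ after inverting some nonzero $b\in D$. This follows by passing to the associated graded module.

Let $P$ be smooth and affine, and let $N^j$ be finitely many finitely generated $\D(P)$-modules, not all zero. After replacing $P$ by a principal open subset, the union of their supports is a nonempty smooth connected subvariety $Q$, cut out by the first $q$ members of an \'etale coordinate system $y_1,\dots,y_p$. By Kashiwara's equivalence,
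\begin{equation}\label{eq:kash}
N^j=N_0^j\otimes\C[\partial_1,\dots,\partial_q]
\end{equation}
with $N_0^j$ finitely generated over $\D(Q)$. Shrinking further, each $N_0^j$ is free over $\cO(Q)$. The derived fibre of $N^j$ at a closed point $z\in Q$ is then $N_0^j\otimes_{\cO(Q)}\C_z$, in homological degree $q$. This proves the first of the following two standard facts.
\begin{itemize}
\item[(F1)] A bounded complex of $\D(P)$-modules with finitely generated cohomology is acyclic if its derived fibres at all closed points vanish.
\item[(F2)] The left module $\delta_z=\D(P)/\D(P)\mathfrak{m}_z$ has a finite resolution by finite sums of modules $\cO(P_g)$.
\end{itemize}
For (F2), take the \v{C}ech complex computing local cohomology at $z$.

\subsection{Existence of a $b$-Function}

Let $R_0=\D(P)\langle s,t\rangle$, where $s,t$ commute with $\D(P)$ and $st=t(s+1)$. Let $\bS$ be the localization of $\C[s]$ at the polynomials with no integer root. Its maximal ideals are the $(s-k)$, $k\in\Z$. The skew power series ring
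\[
R=(\D(P)\otimes\bS)[\![t]\!]
\]
is obtained from $R_0$ by an Ore localization followed by completion at a normal element, so it is Noetherian and flat over $R_0$. For any left $\D(P)$-module $V$, both $V[\![t]\!]$ and $V(\!(t)\!)$ are left $R$-modules, with $s=t\partial_t$.

\begin{lem}\label{lem:b}
Let $\Phi$ be a bounded complex of finitely generated free $R_0$-modules, and let $\overline H^j$ be the quotient of $H^j(\Phi)$ by its $t$-torsion. If $\Phi\otimes_{R_0}\cO(P_g)(\!(t)\!)$ is acyclic for all $g\in\cO(P)$, then $\overline H^j\otimes_{R_0}R=0$ for all $j$.
\end{lem}

In other words, $\overline H^j/\overline H^jt$ is killed by a polynomial in $s$ with no integer root.

\begin{proof}
The module $H^j=\overline H^j\otimes_{R_0}R$ is $t$-adically complete and $t$-torsion-free, and $N^j=H^j/H^jt$ is finitely generated over $\D(P)\otimes\bS$. Suppose that the $N^j$ are not all zero.

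\emph{Step 1: choice of a point.} The hypothesis passes to principal open subsets of $P$, and the formation of $N^j$ commutes with this localization. So we may assume \eqref{eq:kash}, now with $N_0^j$ finitely generated over $\D(Q)\otimes\bS$. Each $N^j_0$ is a localization of a finitely generated $\D(Q)[s]$-module. By generic freeness we may assume that all the $N_0^j$ are flat over $\cO(Q)$.

Fix $j$ with $N_0^j\ne0$; by flatness, this persists under further shrinking. Choose a nonzero $b\in\cO(Q)[s]$ such that $N_0^j[b^{-1}]$ is free over $(\cO(Q)\otimes\bS)[b^{-1}]$, and shrink so that $b$ is monic in $s$.

We claim that $N_z=N_0^j\otimes_{\cO(Q)}\C_z$ is nonzero for some $z\in Q$. If not, apply (F1) to the cone of $s-k$ on $N_0^j$, whose cohomology is finitely generated over $\D(Q)$. We find that $s-k$ is bijective for every $k\in\Z$, so $N_0^j$ is a nonzero $\C(s)$-vector space. By generic freeness it is also free over $\bS[b_1^{-1}]$ for some nonzero $b_1\in\C[s]$. This is impossible, as that ring is not a field.

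Fix such a $z$. Translating the coordinates and shrinking, we may assume that $y_1,\dots,y_p$ generate $\mathfrak{m}_z$.

\emph{Step 2: restriction to $z$.} For every $i$, the Koszul homology of $y=(y_1,\dots,y_p)$ on $N^i$ is concentrated in degree $q$. By induction the same holds for $H^i/H^it^k$, and the transition maps on homology are surjective. Passing to the limit, it holds for $H^i$. Moreover $H_z=H_q(y;H^j)$ is $t$-adically complete and $t$-torsion-free, with $H_z/H_zt=N_z$.

By (F2), the complex $\Phi\otimes_{R_0}\delta_z(\!(t)\!)$ is acyclic. The module $\delta_z(\!(t)\!)$ is resolved by the Koszul complex of right multiplication by $y_1,\dots,y_p,s$ on $R[t^{-1}]$. Hence $s$ acts bijectively on the cohomology of the Koszul complex of $y$ on $\Phi\otimes_{R_0}R[t^{-1}]$. The spectral sequence computing this cohomology has only one nonzero row. Therefore
\begin{equation}\label{eq:bij}
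s\text{ acts bijectively on }H_z[t^{-1}].
\end{equation}

\emph{Step 3: the contradiction.} On $H_zt^k/H_zt^{k+1}\cong N_z$, the element $s$ acts as $s-k$. Let $b_z\in\C[s]$ be the value of $b$ at $z$, and let $k_1$ be a positive integer exceeding the absolute values of its roots.

Suppose first that $N_z[b_z^{-1}]=0$. Then $N_z$ is a sum of generalized eigenspaces of $s$, with integer eigenvalues of absolute value less than $k_1$. So $s$ is bijective on $H_zt^{k_1}$ and on $H_z[t^{-1}]/H_zt^{-k_1}$. By \eqref{eq:bij}, it is bijective on $H_zt^{-k_1}/H_zt^{k_1}$. But on this space $s$ is locally finite and has the eigenvalue zero on a subquotient, a contradiction.

Suppose instead that the free module $N_z[b_z^{-1}]$ is nonzero. For $k\ge k_1$, the operator $s-k$ on $N_z$ is then injective and not surjective. By completeness, the cokernel of $s$ on $H_zt^{k_1}$ is isomorphic as a vector space to
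\[
\prod_{k\ge k_1}N_z/N_z(s-k),
\]
which has uncountable dimension. By \eqref{eq:bij} and the snake lemma, this cokernel is isomorphic to the kernel of $s$ on $H_z[t^{-1}]/H_zt^{k_1}$. However, $N_z$ is countably generated over $\bS$, so each $s-k$ has a kernel of at most countable dimension on $N_z$. The kernel of $s$ on $H_z[t^{-1}]/H_zt^{k_1}$ therefore has at most countable dimension. This is again a contradiction.
\end{proof}

\begin{corollary}\label{cor:b}
In the situation of Lemma~\ref{lem:b}, suppose that $\Phi$ lies in $d$ consecutive degrees and that $t^\nu$ kills the $t$-torsion of its cohomology. For every left $\D(P)$-module $V$ and every $k\in\Z$, the inclusion
\[
\Phi\otimes_{R_0}t^{-k}V[\![t]\!]\longrightarrow\Phi\otimes_{R_0}t^{-k-\nu d}V[\![t]\!]
\]
is null-homotopic.
\end{corollary}

\begin{proof}
Put $\Phi_k=\Phi\otimes_{R_0}t^{-k}R$, a complex of free $R$-modules. By the lemma and flatness, $\Phi_k\to\Phi_{k+\nu}$ is zero on cohomology. By successive truncation, a composite of $d$ such maps is zero in the derived category, hence null-homotopic. Now tensor over $R$ with $V[\![t]\!]$.
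\end{proof}

\subsection{Proof of Theorem~\ref{thm:family}}

Choose powers $u_i'$ of the $u_i$ that all have the same weight. Then $\C[u]$ is free of finite rank over $\C[u']$, and a differential operator on $\C[u]$ is a matrix of differential operators on $\C[u']$. Rewriting $F$ in this way preserves $\int F$ and formal acyclicity. So we may assume that all weights equal one. The grading extends to $\D(E)$, with $\D(Y)$ in degree zero.

Let $F$ lie in $d$ consecutive degrees. Choose $n_j\ge0$ such that the matrix entries of $F^j\to F^{j+1}$ have degree at most $n_{j+1}-n_j$. Put $K=\int F$, and let $V_kK^j$ consist of the vectors with entries of degree at most $k+n_j$. The $V_kK$ form an exhaustive filtration by complexes of finitely generated free $\D(Y)[\lambda]$-modules.

\emph{Step 1: a uniform bound at infinity.} For nonempty $I\subset\{1,\dots,N\}$, put $u_I=\prod_{i\in I}u_i$ and $t=1/u_{\min I}$. Then $E_{u_I}=P_I\times\Gm$, where $\cO(P_I)$ consists of the functions of weight zero. The part of $\D(E_{u_I})$ of degree $\le0$ is the ring $R_0$ attached to $P_I$. In $F^j[u_I^{-1}]$, take the vectors with entries of degree at most $n_j$. These form a complex $\Phi_I$ of finitely generated free $R_0[\lambda]$-modules.

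Since $R_0[\lambda]$ is Noetherian, one power $t^\nu$ kills the $t$-torsion of all the $H^j(\Phi_I)$. Apply generic freeness over $\C[\lambda]$ to the torsion submodules, to the torsion-free quotients $\overline H$, and to the modules $\overline H/\overline Ht$. For $a$ outside a hypersurface, cohomology then commutes with specialization at $a$, and $t$ remains injective on the specializations of the $\overline H$. So the same $t^\nu$ kills the $t$-torsion of every $H^j(\Phi_{I,a})$.

Let $\Xi$ be the Zariski dense set of such $a$ for which $F_a$ is formally acyclic, and fix $a\in\Xi$. Each $\cO((P_I)_g)(\!(t)\!)$ is of the form $\widehat\cO_h$, so Corollary~\ref{cor:b} applies to $\Phi_{I,a}$. Take $V$ to be the degree zero part of $\D(Y)[u][u_I^{-1}]$, and put $K_I=F_a\otimes_{\D(E)}V(\!(t)\!)$, filtered by degree as above. The corollary says that $V_kK_I\to V_{k+\nu d}K_I$ is null-homotopic. Hence $K_I$ is acyclic, and
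\[
K_I/V_k\longrightarrow K_I/V_{k+\nu d}
\]
is zero on cohomology.

\emph{Step 2: a uniform global bound.} The local cohomology of $\C[u]$ at the origin vanishes in positive degrees. So, for $k\ge0$, the complex $K_a/V_k$ is resolved by the \v{C}ech complex of the $K_I/V_k$, which has $N$ columns. Put $e=N\nu d$. It follows that
\begin{equation}\label{eq:ghost}
K_a/V_k\longrightarrow K_a/V_{k+e}\quad\text{is zero on cohomology for }k\ge0.
\end{equation}
(If $N=0$, these complexes are zero.) In particular $H^\bullet(K_a)\to H^\bullet(K_a/V_e)$ is zero. Thus $H^\bullet(K_a)$ is a quotient of $H^\bullet(V_eK_a)$, and is finitely generated over $\D(Y)$.

Formal acyclicity for $h=g\in\cO(Y)$ says that $K_a\otimes_{\D(Y)}\cO(Y_g)$ is acyclic. By (F2) the derived fibres of $K_a$ vanish, and by (F1) the complex $K_a$ is acyclic. Now \eqref{eq:ghost} shows that
\begin{equation}\label{eq:ghost2}
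V_kK_a\longrightarrow V_{k+e}K_a\quad\text{is zero on cohomology for }k\ge0,\ a\in\Xi.
\end{equation}

\emph{Step 3: the generic point.} Fix $k\ge0$. Away from a hypersurface, the source, target, image and cokernel of $H^\bullet(V_kK)\to H^\bullet(V_{k+e}K)$ are free over $\C[\lambda]$. There, the formation of the image commutes with specialization. Some point of $\Xi$ lies off the hypersurface, so by \eqref{eq:ghost2} the image vanishes after tensoring with $\C(\lambda)$. Taking the colimit over $k$ proves the theorem. \qed

\section{Koszul Duality and Local Generators}

\subsection{$\Omega$-Modules}\label{sec:omega}

Fix a bounded complex $\cL$ of good modules, viewed as $\bW$-modules. A \emph{local resolution} over a stable open set $U$ is a nonzero bounded complex $\cE$ of coherent, locally projective $\bW|_U$-modules with a quasi-isomorphism $\cE\to\cL|_U$. These exist whenever $U$ is affine. They are the objects of a presheaf of dg categories $\Omega$ on $\X_{\Eq}$, with sheaves of morphisms
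\[
\Omega(\cE,\cE')=\underline{\sHom}_{\bW}(\cE,\cE').
\]
Any two objects are locally homotopy equivalent. Thus $\Omega$ is a dg analogue of the algebroids used in \cite{KS}, and its cohomology sheaves are $\sExt^\bullet_{\bW}(\cL,\cL)$.

A \emph{dg $\Omega$-module} $\N$ assigns to each $(U,\cE)$ a complex of sheaves $\N(\cE)$ on $U_{\Eq}$, together with associative and unital action maps $\N(\cE')\otimes\Omega(\cE,\cE')\to\N(\cE)$, all compatibly with restriction. It is \emph{coherent} if each $\N(\cE)$ is locally finitely presented as a graded $\Omega(\cE,\cE)$-module, and \emph{acyclic} if each $\N(\cE)$ is acyclic. As in \cite{Bionic}, $D(\Omod)$ is the quotient of the homotopy category of coherent dg modules by the acyclic ones. Define
\[
G(\M)(\cE)=\underline{\sHom}_{\bW}(\cE,\M).
\]

\begin{defn}
The complex $\cL$ is an \emph{invariant local generator} if, for $\M\in D^b(\Good)$, acyclicity of $\R\sHom_{\bW}(\cL,\M)$ on $\X_{\Eq}$ implies $\M=0$.
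\end{defn}

\begin{lem}\label{lem:morita}
\mbox{}
\begin{enumerate}
\item $G$ is an equivalence of dg categories $C^b(\Good)\to\Omod$. If $\cL$ has a global resolution $\cE$, then evaluation at $\cE$ identifies $\Omod$ and $D(\Omod)$ with the corresponding categories for the sheaf of dg algebras $\Omega(\cE,\cE)$.
\item $G$ induces an equivalence $D^b(\Good)\to D(\Omod)$ if and only if $\cL$ is an invariant local generator.
\item An invariant local generator is a local generator.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is the Morita argument of \cite[Lemma~4.3]{Bionic}, carried out locally. Since the rings $\bW(U)$ are simple, each $\cE$ is locally a graded progenerator. So $\N\mapsto\N(\cE)\otimes_{\Omega(\cE,\cE)}\cE$ is locally inverse to $G$. For the same reason, the action maps
\[
\N(\cE')\otimes_{\Omega(\cE',\cE')}\Omega(\cE,\cE')\longrightarrow\N(\cE)
\]
are isomorphisms. By associativity they glue the local inverses to a bounded complex of coherent $\bW$-modules. A homotopy equivalence $\cE\to\cE'$ induces one between $\N(\cE')$ and $\N(\cE)$, so acyclicity can be tested on a single global resolution if there is one.

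The complex $G(\M)(\cE)$ represents $\R\sHom_{\bW}(\cL,\M)|_U$. Hence $G$ preserves acyclicity, and it reflects acyclicity exactly when $\cL$ is an invariant local generator. This proves (2).

For (3), suppose that $\R\sHom_{\cW}(\cL,\M)$ is acyclic, and compute it by a local resolution on a stable affine $U$. Its terms have no higher cohomology, so its complex of sections over $U$ is acyclic. The $\Gm$-action on lattices is pro-rational, so the invariants form a direct summand of this complex and are acyclic too.
\end{proof}

\subsection{The Symplectic Plane}

\begin{proof}[Proof of Proposition~\ref{prop:plane}]
Let $x,\xi$ be coordinates of elliptic weight one, with $[\xi,x]=\hbar^2$ and $\Lambda^c=\{\xi=0\}$. There is only one cell, and the object in question is $\cL=\cW/\xi\cW$. Since $\xi-\hbar$ is homogeneous, $\M=\cW/(\xi-\hbar)\cW$ is a nonzero equivariant holonomic module. As a sheaf it is $\cO_{\Lambda^c}(\!(\hbar)\!)$, and $\R\sHom_{\cW}(\cL,\M)$ is the two-term complex given by
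\[
f\longmapsto f\xi=\hbar\Big(f-\hbar\frac{df}{dx}\Big).
\]
This operator has the homogeneous inverse $\hbar^{-1}\sum_{k\ge0}(\hbar\,d/dx)^k$. So both $\R\sHom_{\cW}(\cL,\M)$ and $G(\M)$ are acyclic.
\end{proof}

\subsection{A Generator on One Cell}

In $\D_m$, put $\Theta_i=\{x_i\partial_i,\ (x_i-1)\partial_i,\ x_i(\partial_i-1)\}$.

\begin{lem}\label{lem:mellin}
For every nonzero $\D_m$-module $H$, not necessarily finitely generated, there are $\theta_i\in\Theta_i$ such that $H\otimes_{\C[\theta_1,\dots,\theta_m]}\C(\theta_1,\dots,\theta_m)\ne0$.
\end{lem}

\begin{proof}
First let $m=1$, over any field of characteristic zero. Suppose that all three elements of $\Theta_1$ act locally finitely. The first two span a Lie algebra containing $\partial$, and by the Poincar\'e--Birkhoff--Witt theorem this Lie algebra acts locally finitely. As $[x\partial,\partial]=-\partial$, the element $\partial$ acts locally nilpotently. In the same way, so does $x$. Choose $v\neq0$ with $v\partial=0$. Then $vx^k\partial=-kvx^{k-1}$, so $vx^k\ne0$ for all $k$, a contradiction.

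In general, choose $\theta_1$ with $H\otimes_{\C[\theta_1]}\C(\theta_1)\neq0$. This is a module over the Weyl algebra in the remaining variables over the field $\C(\theta_1)$, and we continue by induction.
\end{proof}

Let $\bB=\D(Y)\otimes\D_m$ be as in Lemma~\ref{lem:split}, with $\beta=0$. Define the holonomic module
\begin{equation}\label{eq:L}
L=\bigoplus_{\tau}\bB\big/(\nabla_1,\dots,\nabla_{\dim Y},\tau_1,\dots,\tau_m)\bB,
\end{equation}
where the sum is over all choices of $\tau_i\in\{x_i,\ x_i-1,\ \partial_i,\ \partial_i-1\}$.

\begin{prop}\label{prop:cellgen}
Let $M$ be a bounded complex of finitely generated $\bB$-modules. If $\R\Hom_{\bB}(L,M_h)=0$ for every homogeneous $h\in\cO(S)$, then $M$ is acyclic.
\end{prop}

\begin{proof}
Resolve $M$ by projectives, replace it by $M\oplus M[1]$, and add contractible complexes. We may then assume that its terms are free of finite rank. Fix $\theta_i\in\Theta_i$, and for $a\in\Z^m$ put
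\[
L_a=\bB\big/(\nabla_1,\dots,\nabla_{\dim Y},\theta_1-a_1,\dots,\theta_m-a_m)\bB.
\]
For an integer $k$, the module $\D_1/(x\partial-k)\D_1$ has the two composition factors $\D_1/x\D_1$ and $\D_1/\partial\D_1$. Applying the translations $x\mapsto x-1$ and $\partial\mapsto\partial-1$, we see that $L_a$ is an iterated extension of summands of $L$. Hence
\begin{equation}\label{eq:La}
\R\Hom_{\bB}(L_a,M_h)=0\quad\text{for all $a\in\Z^m$ and all $h$.}
\end{equation}

Let $E=Y\times\mathbb{A}^{2m}$, with coordinates $x_i,\xi_i$ weighted by the degrees of $x_i,\partial_i$, so that $\cO(E)\subset\cO(S)$. Normal ordering identifies the $(\bB,\D_m)$-bimodule $\bB/\sum_j\bB\nabla_j=\cO(Y)\otimes\D_m$ with $\cO(E)$. On the left, $x_i$ and $\partial_i$ act as $x_i$ and $\xi_i+\partial/\partial x_i$. On the right, they act as $x_i+\partial/\partial\xi_i$ and $\xi_i$. We obtain a homomorphism
\[
\rho\colon\bB\otimes\D_m^{\mathrm{opp}}\longrightarrow\D(E).
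\]
It makes $\widehat\cO_h$ a complete filtered bimodule with associated graded $\cO(E)[h^{-1}]$. By (M), $\widehat\cO_h=\bB_h\otimes_{\bB}\cO(E)$ for homogeneous $h\in\cO(E)$. By exactness of microlocalization, this bimodule is resolved by the Koszul complex of right multiplication by the $\nabla_j$ on $\bB_h$.

Let $F$ be the Koszul complex of the commuting endomorphisms $\rho(1\otimes\theta_i)-\lambda_i$ of $M\otimes_{\bB}\D(E)[\lambda]$. Using the Koszul resolution of $L_a$, the previous paragraph gives, up to a shift,
\[
F_a\otimes_{\D(E)}\widehat\cO_h\simeq\R\Hom_{\bB}(L_a,M_h).
\]
By \eqref{eq:La}, $F_a$ is formally acyclic for all $a\in\Z^m$. Theorem~\ref{thm:family} shows that $(\int F)\otimes_{\C[\lambda]}\C(\lambda)$ is acyclic.

On the other hand, normal ordering identifies $\D(Y)[x,\xi]$ with $\bB$. So $\int F$ is the Koszul complex of the $\theta_i-\lambda_i$ on $M[\lambda]$. It is quasi-isomorphic to $M$, with $\lambda_i$ acting as $\theta_i$. Thus $H^j(M)\otimes_{\C[\theta]}\C(\theta)=0$ for every $j$ and every choice of the $\theta_i$. By Lemma~\ref{lem:mellin}, $M$ is acyclic.
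\end{proof}

\begin{remark}\label{rem:airy}
The proof imposes no compatibility between the $\theta_i$ and the filtration. So, in \eqref{eq:L} and in $\Theta_i$, we may replace $x_i$ by $x_i+\partial_i^k$. For large $k$, every $\tau_i$ then has symbol $\xi_i$ or $\xi_i^k$. If $\X$ is a symplectic vector space with a linear bionic action, we may choose the coordinates so that $\Lambda^c=\{\xi=0\}$. We obtain an invariant local generator with support exactly $\Lambda^c$.
\end{remark}

\subsection{Existence of a Local Generator}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1)$\Rightarrow$(2). By Lemma~\ref{lem:split}, we can cover $\X^{\Gm}$ by finitely many charts $U_\alpha$ with $\beta=0$. Let $L_\alpha$ be the module \eqref{eq:L} for $U_\alpha$. By Lemma~\ref{lem:extend}, $\Hamp L_\alpha$ extends to a holonomic module $\cL_\alpha$ on $\X$. Put
\[
\cL=\bigoplus_\alpha\cL_\alpha.
\]
By Lemma~\ref{lem:morita}(2), it suffices to show that $\cL$ is an invariant local generator.

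Suppose that $\M\ne0$ and that $\R\sHom_{\bW}(\cL,\M)$ is acyclic. Let $i$ be least such that $C_i$ meets the support of $\M$. The support is closed and stable, so it contains a point of $Y_i$, which lies in some chart $U_\alpha\subset\X_i$. By Lemma~\ref{lem:reduce}, $\M|_{U_\alpha}\simeq\Hamp M$ for a complex $M$ that is not acyclic. Taking sections of $\R\sHom_{\bW}(\cL_\alpha,\M)$ over $(U_\alpha)_{\tilde h}$, the same lemma gives $\R\Hom_{\bB}(L_\alpha,M_h)=0$ for all homogeneous $h$. This contradicts Proposition~\ref{prop:cellgen}.

(2)$\Rightarrow$(3). This is Lemma~\ref{lem:morita}(2) and (3).

(3)$\Rightarrow$(1). Let $Z$ be the support of a local generator $\cL$ with holonomic cohomology. It is $c(\cW)$-null by Proposition~\ref{prop:support}. Let $y\in Y_i$ be such that $p_i^{-1}(y)$ is closed in $\X$. On a chart at $y$, the good module $\Hamp(\bB/\mathfrak{m}_y\bB)$ has support $p_i^{-1}(y)$. It therefore extends by zero to a nonzero good module $\M$ on $\X$. Since $\R\sHom_{\cW}(\cL,\M)\ne0$, the set $Z$ meets $p_i^{-1}(y)$. Being closed and stable, it contains $y$. Proposition~\ref{prop:closedfibres} now shows that $c(\cW)$ is divisorial.
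\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
If $\X^{\Gm}$ is finite, the open cell $C_0$ is an affine space, so every class in $H^2(\X,\C)$ is divisorial by Lemma~\ref{lem:null}(1). If $\X$ is a conical symplectic resolution, then $H^2(\X,\C)$ is spanned by the Chern classes of line bundles \cite[Section~2.3]{BPW}.
\end{proof}

\begin{thebibliography}{BDMN24}

\bibitem[BC]{BC} V.~Baranovsky and T.~Chen, \emph{Quantization of vector bundles on Lagrangian subvarieties}, arXiv:1701.01542.

\bibitem[BGKP]{BGKP} V.~Baranovsky, V.~Ginzburg, D.~Kaledin and J.~Pecharich, \emph{Quantization of line bundles on Lagrangian subvarieties}, Selecta Math. \textbf{22} (2016); arXiv:1403.3493.

\bibitem[BD]{BD} A.~Beilinson and V.~Drinfeld, \emph{Chiral algebras}, Amer. Math. Soc. Colloq. Publ. \textbf{51}, 2004.

\bibitem[BDMN17]{Cell} G.~Bellamy, C.~Dodd, K.~McGerty and T.~Nevins, \emph{Categorical cell decomposition of quantized symplectic algebraic varieties}, Geom. Topol. \textbf{21} (2017); arXiv:1311.6804.

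\bibitem[BDMN24]{Bionic} G.~Bellamy, C.~Dodd, K.~McGerty and T.~Nevins, \emph{Lagrangian skeleta and Koszul duality on bionic symplectic varieties}, arXiv:2407.13286.

\bibitem[BK]{BK} R.~Bezrukavnikov and D.~Kaledin, \emph{Fedosov quantization in algebraic context}, Mosc. Math. J. \textbf{4} (2004).

\bibitem[BPW]{BPW} T.~Braden, N.~Proudfoot and B.~Webster, \emph{Quantizations of conical symplectic resolutions I: local and global structure}, Ast\'erisque \textbf{384} (2016); arXiv:1208.3863.

\bibitem[Ga]{Ga} O.~Gabber, \emph{The integrability of the characteristic variety}, Amer. J. Math. \textbf{103} (1981).

\bibitem[Kap]{Kap} M.~Kapranov, \emph{On DG-modules over the de Rham complex and the vanishing cycles functor}, in: Algebraic geometry (Chicago, 1989), Lecture Notes in Math. \textbf{1479}, Springer, 1991.

\bibitem[KS]{KS} M.~Kashiwara and P.~Schapira, \emph{Deformation quantization modules}, Ast\'erisque \textbf{345} (2012).

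\bibitem[LS]{LS} F.~Loeser and C.~Sabbah, \emph{\'Equations aux diff\'erences finies et d\'eterminants d'int\'egrales de fonctions multiformes}, Comment. Math. Helv. \textbf{66} (1991).

\bibitem[OT]{OT} T.~Oaku and N.~Takayama, \emph{Algorithms for $D$-modules: restriction, tensor product, localization, and local cohomology groups}, J. Pure Appl. Algebra \textbf{156} (2001).

\end{thebibliography}

\end{document}
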